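\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\Op}{\mathbin{\mathsf{O}}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\conj}{\mathrm{and}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{Generalized Satisfiability for Linear Temporal Logic:\\
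Exclusive Or and the Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauland, Schneider, Schnoor, Schnoor, and Vollmer classified the satisfiability problem of Linear Temporal Logic (LTL) for all sets of temporal operators and all clones of Boolean functions but two: those generated by exclusive or, with and without constants. We settle these cases. Satisfiability is PSPACE-complete if until or since is available. Otherwise it is NP-complete if eventually or invariantly is available, even together with next-time, where unrestricted Boolean operators give PSPACE-completeness. We also refine the polynomial-time cases, so that every fragment is now known to be in $\TC$ or complete for $\NC$, NP, or PSPACE. The same constructions determine the complexity of LTL model checking with exclusive or, and show that CTL and CTL$^*$ keep their full hardness when exclusive or is the only connective.
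\end{abstract}

\section{Introduction}

\emph{Linear Temporal Logic (LTL)} \cite{Pnu77} describes infinite computations by means of Boolean connectives and the temporal operators $\X$ (next-time), $\F$ (eventually), $\G$ (invariantly), $\U$ (until), and $\Si$ (since). Its satisfiability problem is PSPACE-complete, and drops to NP for some choices of temporal operators \cite{SC85}. One may restrict the Boolean connectives as well. The possible restrictions are organized by Post's lattice of clones \cite{Pos41}, and the goal is to know the complexity for every pair of a Boolean and a temporal restriction.

Bauland, Schneider, Schnoor, Schnoor, and Vollmer \cite{BSS09} reached this goal with one exception. For the clones $\cl L_0$ and $\cl L$, generated by exclusive or ($\oplus$) and by $\{\oplus,1\}$, they gave a polynomial-time algorithm when $\X$ is the only temporal operator. For all sets containing one of $\F,\G,\U,\Si$, they left the problem open. As a second question they asked for a finer classification of the tractable cases. This paper answers both questions.

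\medskip\noindent\emph{Related work.}
Lewis \cite{Lew79} showed that propositional satisfiability is NP-complete if the connectives can express $x\wedge\neg y$, and in P otherwise. All hard fragments found in \cite{BSS09} contain this function too. Exclusive or was also left open in the classifications of LTL model checking \cite{BMS11}, of satisfiability for CTL and CTL$^*$ \cite{MMTV09}, and of modal satisfiability over reflexive frames \cite{HSS10}. For the modal logics K and KD it is tractable, and the same was conjectured for T, S4, and S5 \cite{HSS10}. See \cite{BCGM26} for a recent survey of the area.

The closest work is by Krebs and Meier \cite{KM25}, who proved NP-hardness for S5 with two modalities and the connectives $\oplus,1$. They imitate a conjunction by $\Diamond\alpha\oplus\Diamond\beta\oplus\Diamond(\alpha\oplus\beta)$, keep its two arguments distinct, and nest it to logarithmic depth. Our reduction for $\F$ shares these three ingredients. Their proof relies on symmetric frames and on the second modality, neither of which is present in LTL. Bundala and Ouaknine \cite{BO14} used $\U$ and $\Si$ with auxiliary propositions to simulate gates on a \emph{given} word. Our construction for $\U$ and $\Si$ also uses auxiliary propositions, but has to remain sound when a model assigns them arbitrarily.

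\medskip\noindent\emph{Our contribution.}
Table~\ref{tab} shows the complete classification. The main results are its three bold entries, whose lower bounds need only $\oplus$, no constant, and a single temporal operator. Thus $x\wedge\neg y$ is not the only source of hardness in LTL. On the other hand, exclusive or does not simply behave like the set of all connectives: for $\{\F,\X\}$ and $\{\G,\X\}$ the problem is in NP, although such formulae can force exponentially long models.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|cccc}
\hfill temporal operators & $\emptyset$, $\{\X\}$ & $\{\F\}$, $\{\G\}$, & $\{\F,\X\}$, $\{\G,\X\}$, & with $\U$\\
Boolean operators & & $\{\F,\G\}$ & $\{\F,\G,\X\}$ & or $\Si$\\\hline
within $\cl R_1$ or $\cl D$ & trivial & trivial & trivial & trivial\\
within $\cl V$, $\cl E$, or $\cl N$ & in $\TC$ & in $\TC$ & in $\TC$ & in $\TC$\\
monotone & $\NC$-c. & $\NC$-c. & $\NC$-c. & $\NC$-c.\\
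linear & in $\TC$ & \textbf{NP-c.} & \textbf{NP-c.} & \textbf{PSPACE-c.}\\
all others & NP-c. & NP-c. & PSPACE-c. & PSPACE-c.
\end{tabular}
\caption{Complexity of satisfiability; the first applicable row counts, and ``c.'' means complete. The first and last rows, and membership in P for the other non-bold entries, are from \cite{Lew79,BSS09}.}
\label{tab}
\end{table}

The refinement of the tractable cases is much easier, and parallels the one for branching time in \cite{MMTV09}. Finally, we reuse our constructions for two of the other problems mentioned above. We classify LTL model checking with exclusive or for every set of temporal operators (Theorem~\ref{thm:mc}), and we show that satisfiability for CTL and CTL$^*$ with exclusive or alone is EXPTIME-hard and 2EXPTIME-hard, respectively (Theorem~\ref{thm:ctl}).

\section{Preliminaries}

Throughout, $B$ is a finite set of Boolean functions and $M\subseteq\{\X,\F,\G,\U,\Si\}$. A \emph{$B$-formula over $M$} is built from variables using the operators in $B$ and $M$. A \emph{structure} is an infinite sequence of assignments to the variables, indexed by the \emph{positions} $\mathbb N=\{0,1,\dots\}$. Boolean operators are evaluated position by position. At position $i$,
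\begin{itemize}
\item $\X\alpha$ holds if $\alpha$ holds at $i+1$;
\item $\F\alpha$ ($\G\alpha$) holds if $\alpha$ holds at some (every) position $k\ge i$;
\item $\alpha\U\beta$ holds if $\beta$ holds at some $k\ge i$ and $\alpha$ holds at all $j$ with $i\le j<k$;
\item $\alpha\Si\beta$ holds if $\beta$ holds at some $k\le i$ and $\alpha$ holds at all $j$ with $k<j\le i$.
\end{itemize}
When the structure is understood, $\sem\varphi$ is the set of positions at which $\varphi$ holds. As in \cite{BSS09}, $\varphi$ is \emph{satisfiable} if $\sem\varphi\ne\emptyset$ in some structure, and $\SAT(M,B)$ is the satisfiability problem for $B$-formulae over $M$. We say that $\alpha$ \emph{implies} $\beta$ if $\sem\alpha\subseteq\sem\beta$ in every structure.

The \emph{clone} $[B]$ consists of the functions obtained from $B$ and the projections by composition. We need the following clones:
\begin{itemize}
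\item $\cl R_1$, the functions with $f(1,\dots,1)=1$; $\cl D$, the self-dual functions; $\cl M$, the monotone functions;
\item $\cl V=[\{\vee,0,1\}]$, $\cl E=[\{\wedge,0,1\}]$, $\cl N=[\{\neg,0,1\}]$, and $\cl S_1=[\{x\wedge\neg y\}]$;
\item $\cl L=[\{\oplus,1\}]$, the \emph{linear} (or affine) functions, and $\cl L_0=[\{\oplus\}]$.
\end{itemize}
Two facts can be read off Post's lattice \cite{Pos41,BCRV03}. If $B$ is contained in none of $\cl R_1,\cl D,\cl M,\cl N$, then $\cl L_0\subseteq[B]\subseteq\cl L$ or $\cl S_1\subseteq[B]$. If $B\subseteq\cl M$ is contained in neither $\cl V$ nor $\cl E$, then $[B\cup\{0,1\}]=\cl M$.

\begin{theorem}[\cite{BSS09}]\label{thm:known}\leavevmode
\begin{enumerate}[(1)]
\item $\SAT(M,B)\in\PSPACE$ for all $M$ and $B$.
\item If $B\subseteq\cl R_1$ or $B\subseteq\cl D$, then every $B$-formula over $M$ is satisfiable.
\item If $\cl S_1\subseteq[B]$, then $\SAT(M,B)$ is NP-complete for $M\subseteq\{\F,\G\}$ and for $M\subseteq\{\X\}$, and PSPACE-complete for all other $M$.
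\end{enumerate}
\end{theorem}

Circuit classes are uniform, and $\NC$-completeness refers to $\TC$ many-one reductions. All other reductions are logspace many-one reductions. Some of them take a formula of logarithmic depth and replace each node by a fixed expression that contains several copies of the translated children. The result has polynomial size. It can be produced in logarithmic space by a depth-first traversal that stores a constant number of bits per level.

The next lemma lets us prove lower bounds for $B=\{\oplus\}$ only.

\begin{lemma}\label{lem:once}
If $\cl L_0\subseteq[B]\subseteq\cl L$, then some $B$-formula represents $x\oplus y$ and contains each of $x$ and $y$ exactly once. Hence $\SAT(M,\{\oplus\})$ reduces to $\SAT(M,B)$.
\end{lemma}

\begin{proof}
Since $0\in\cl L_0$, there is a $B$-formula $o$ in a dummy variable that is constantly false. Choose $f\in B$ that depends on at least two arguments. Substitute $x$ and $y$ for two of these, and $o$ for all other arguments. The resulting formula $h(x,y)$ represents $x\oplus y$ or $x\oplus y\oplus1$. In the second case take $h(h(x,y),o)$.
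\end{proof}

\section{Results}

We first state the classification, and prove its parts in Sections~\ref{sec:hard} and~\ref{sec:easy}.

\begin{theorem}\label{thm:main}
For all $B$ and $M$, the first applicable item gives the complexity of $\SAT(M,B)$.
\begin{enumerate}[(1)]
\item If $B\subseteq\cl R_1$ or $B\subseteq\cl D$, every formula is satisfiable.
\item If $B$ is contained in $\cl V$, $\cl E$, or $\cl N$, or if $B\subseteq\cl L$ and $M\subseteq\{\X\}$, the problem is in $\TC$.
\item If $B\subseteq\cl M$, it is $\NC$-complete.
\item If $B\subseteq\cl L$, it is NP-complete for $M\subseteq\{\F,\G,\X\}$, and PSPACE-complete otherwise.
\item In all other cases it is NP-complete for $M\subseteq\{\F,\G\}$ and for $M\subseteq\{\X\}$, and PSPACE-complete otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (5) follow from Theorem~\ref{thm:known}, because $\cl S_1\subseteq[B]$ in case (5). Items (2) and (3) are Theorem~\ref{thm:easy}. In case (4) we have $\cl L_0\subseteq[B]\subseteq\cl L$, and $M$ contains one of $\F,\G,\U,\Si$. The upper bounds are Theorems~\ref{thm:np} and~\ref{thm:known}(1). The lower bounds follow from Theorems~\ref{thm:FG} and~\ref{thm:US} by Lemma~\ref{lem:once}.
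\end{proof}

\subsection{Hard cases}\label{sec:hard}

We begin with the upper bound. A formula $\F\psi$ changes its truth value at most once in a structure. Between such changes, all constraints on consecutive positions are linear equations, and we can cross exponentially many positions by linear algebra. The types and lassos in the proof are the usual ones \cite{SC85}.

\begin{theorem}\label{thm:np}
If $B\subseteq\cl L$, then $\SAT(\{\F,\G,\X\},B)\in\NP$.
\end{theorem}

\begin{proof}
Add $\oplus$ and $1$ to $B$, and rewrite $\G\psi$ as $1\oplus\F(1\oplus\psi)$. Let the input $\varphi$ have $n$ subformulae. A \emph{type} is a vector $v\in\mathrm{GF}(2)^n$, indexed by the subformulae, such that
\[
v(f(\psi_1,\dots,\psi_k))=f(v(\psi_1),\dots,v(\psi_k))
\]
for every subformula with main operator $f\in B$. A pair $(v,w)$ of types is a \emph{step} if
\[
v(\X\psi)=w(\psi)\qquad\text{and}\qquad v(\F\psi)=v(\psi)\vee w(\F\psi)
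\]
for all subformulae of these forms. A \emph{run} is a sequence $v_0,v_1,\dots$ of types in which consecutive types form steps, and $v_i(\F\psi)=1$ implies $v_j(\psi)=1$ for some $j\ge i$. By induction on subformulae, the runs are exactly the sequences of truth values that arise in structures. There is no past operator, so $\varphi$ is satisfiable if and only if some run has $v_0(\varphi)=1$.

Let $A(v)$ be the set of subformulae $\F\psi$ with $v(\F\psi)=1$. Every step $(v,w)$ satisfies $A(w)\subseteq A(v)$. For a set $A$, let $R_A$ consist of the steps $(v,w)$ with $A(v)=A(w)=A$. For such pairs, the condition on $\F\psi$ is vacuous if $\F\psi\in A$, and reads $v(\psi)=0$ otherwise. As $B\subseteq\cl L$, the relation $R_A$ is therefore the solution set of a linear system over $\mathrm{GF}(2)$.

Given systems for two relations on $\mathrm{GF}(2)^n$, Gaussian elimination of the $n$ intermediate unknowns yields a system of at most $2n+1$ equations for their composition. By repeated squaring, we can thus test membership in the $k$-th power $R_A^k$ in time polynomial in $n+\log k$.

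The algorithm guesses types $u_0,\dots,u_r$ with $r\le3n+2$, an index $\ell<r$, and numbers $k_j$ with $1\le k_j\le2^n$. It checks that
\begin{enumerate}[(a)]
\item $u_0(\varphi)=1$ and $u_\ell=u_r$;
\item for each $j<r$, the pair $(u_j,u_{j+1})$ is a step or belongs to $R_{A(u_j)}^{k_j}$;
\item for each $\F\psi\in A(u_\ell)$, there is $j$ with $\ell\le j\le r$ and $u_j(\psi)=1$.
\end{enumerate}

Suppose that the checks succeed. Insert the intermediate types provided by (b), and repeat the part from $u_\ell$ to $u_r$ forever. This gives an infinite sequence of steps. If $\F\psi$ has value $1$ forever, then $\psi$ has value $1$ infinitely often by (c). If $\F\psi$ has value $1$ for a last time, then the step condition gives $\psi$ the value $1$ at that position. So the sequence is a run, and $\varphi$ is satisfiable.

Conversely, take a run with $v_0(\varphi)=1$. The set $A(v_i)$ changes at most $n$ times. Mark position $0$ and both ends of every step in which it changes. After the last change, mark a position $p$ whose type occurs infinitely often. For each $\F\psi\in A(v_p)$, mark a position $j\ge p$ with $v_j(\psi)=1$. Finally, mark an occurrence of the type $v_p$ after all these positions. This makes at most $3n+3$ marks. The types at consecutive marks form a step, or are connected by a walk of positive length in one relation $R_A$. A shortest such walk has length at most $2^n$. Hence the marked types pass all checks.
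\end{proof}

For the lower bound with $\F$ we calculate with the times at which formulae become false. Call $\alpha$ \emph{initial} if $\sem\alpha$ is an initial segment of $\mathbb N$ in every structure. Its \emph{length} $\len\alpha\in\mathbb N\cup\{\infty\}$ in a structure is the cardinality of that segment. Every formula $\F\psi$ is initial. Define
\begin{align*}
\alpha\sqcup\beta&=\F(\alpha\oplus\beta), & P(\alpha,\beta)&=\F(\alpha\oplus\F(\alpha\oplus\beta)),\\
\alpha\sqcap\beta&=\alpha\oplus\beta\oplus\F(\alpha\oplus\beta), & Q(\alpha,\beta)&=\beta\oplus P(\alpha,\beta).
\end{align*}
For initial arguments, $\sqcap$ is the expression used in \cite{KM25}.

\begin{lemma}\label{lem:seg}
If $\alpha$ and $\beta$ are initial, then so are these four formulae. With $a=\len\alpha$ and $b=\len\beta$, their lengths are as follows.
\[
\begin{array}{c|cccc}
 & \alpha\sqcup\beta & \alpha\sqcap\beta & P(\alpha,\beta) & Q(\alpha,\beta)\\\hline
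a<b & b & a & b & 0\\
a=b & 0 & 0 & b & 0\\
a>b & a & b & 0 & b
\end{array}
\]
\end{lemma}

\begin{proof}
If $a=b$, then $\sem{\alpha\oplus\beta}=\emptyset$, and the middle row follows. Otherwise $\sem{\alpha\oplus\beta}$ is the nonempty interval $[\min(a,b),\max(a,b))$, so $\sem{\F(\alpha\oplus\beta)}=[0,\max(a,b))$. This gives the first two columns. Moreover, $\sem{\alpha\oplus\F(\alpha\oplus\beta)}$ is $[a,b)$ if $a<b$, and empty if $a>b$. This gives the last two.
\end{proof}

\begin{theorem}\label{thm:FG}
$\SAT(\{\F\},\{\oplus\})$ and $\SAT(\{\G\},\{\oplus\})$ are NP-hard.
\end{theorem}

\begin{proof}
Let $\theta$ be a 3CNF formula in the variables $p_1,\dots,p_n$. Write it as a binary tree of logarithmic depth whose leaves are literals, and number the leaves $2,\dots,N$. Replace leaf $j$ by
\[
P(\F x_i,\F y)\sqcap\F z_j\ \text{ if it is }p_i,\qquad
Q(\F x_i,\F y)\sqcap\F z_j\ \text{ if it is }\neg p_i,
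\]
and replace $\wedge,\vee$ by $\sqcap,\sqcup$. Every node becomes an initial formula. Let $\Phi$ be the formula at the root.

Given any structure, make $p_i$ true if and only if $\len{\F x_i}\le\len{\F y}$. By Lemma~\ref{lem:seg} and induction, each node of $\theta$ that is false under this assignment receives length $0$. So if $\Phi$ is satisfiable, then so is $\theta$.

For an assignment $I$, define a structure $\sigma_I$ as follows. The variable $z_j$ holds only at position $j-1$, and $y$ only at position $N$. The variable $x_i$ holds nowhere if $I(p_i)=1$, and only at position $N+i$ otherwise. Then $\len{\F z_j}=j<N+1=\len{\F y}$, and the assignment read off $\sigma_I$ as above is $I$. Thus leaf $j$ has length $j$ if its literal is true under $I$. By induction, the length of each true node is the number of some leaf below it. Indeed, the two children of a node have no leaf in common, so they never have the same positive length, and $\sqcap,\sqcup$ act as minimum and maximum. Consequently,
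\begin{equation}\label{eq:root}
\text{if $I$ satisfies $\theta$, then in $\sigma_I$ we have $\sem\Phi=[0,j)$ for some $j$ with $2\le j\le N$.}
\end{equation}
This proves the result for $\F$.

For $\G$ we must do without the constant $1$. Following Lewis \cite{Lew79}, we let a variable stand in for it. However, we have no conjunction with which to make that variable true, and use the following claim instead. A \emph{final segment} is a set $[s,\infty)$ with $s\in\mathbb N\cup\{\infty\}$, and we identify formulae with their sets of positions. Put $\mu(\alpha,\beta,\gamma)=\G(\alpha\oplus\beta\oplus\gamma)$.

\begin{claim}
Let $\alpha,\beta,\gamma$ be final segments, and let
\[
\delta=\mu(\alpha,\beta,\gamma),\qquad \varepsilon=\mu(\alpha,\beta,\delta),\qquad T=\beta\oplus\mu(\beta,\gamma,\varepsilon).
\]
If $\alpha\supseteq\beta$, then $T=\emptyset$. If $\alpha\subsetneq\gamma\subsetneq\beta$, then $T\neq\emptyset$.
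\end{claim}

If two of three final segments coincide, $\mu$ returns the third. If they are pairwise distinct, it returns the smallest. To see this, note that the sum of $Z_1\subsetneq Z_2\subsetneq Z_3$ is $Z_1\cup(Z_3\setminus Z_2)$, and that the nonempty set $Z_2\setminus Z_1$ lies after $Z_3\setminus Z_2$ and before $Z_1$.

Now let $\alpha\supseteq\beta$. If $\beta=\gamma$, then $\delta=\alpha$ and $\varepsilon=\beta$. If $\beta\ne\gamma$, then $\delta\in\{\beta,\gamma\}$. For $\delta=\gamma$ we get $\varepsilon=\mu(\alpha,\beta,\gamma)=\gamma$. For $\delta=\beta$ we get $\varepsilon=\alpha$, so that $\mu(\beta,\gamma,\varepsilon)=\delta$. In all three cases $\mu(\beta,\gamma,\varepsilon)=\beta$, and hence $T=\emptyset$. If instead $\alpha\subsetneq\gamma\subsetneq\beta$, then $\delta=\alpha$, $\varepsilon=\beta$, and $T=\beta\setminus\gamma$. This proves the claim.

Take new variables $g,h$, and set $\beta=\G g$ and $\gamma=\G h$. Obtain $\Phi'$ from $\Phi$ by recursively replacing $\F\psi$ with $\beta\oplus\G(\beta\oplus\psi)$. Since $\beta$ is a final segment, $\Phi'$ and $\Phi$ agree at every position of $\beta$, in every structure. Put $\alpha=\G(\beta\oplus\Phi')$. The reduction outputs $T$.

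If $\theta$ is unsatisfiable, then $\Phi'$ is false throughout $\beta$. Hence $\alpha\supseteq\beta$ in every structure, and $T$ is unsatisfiable. If $I$ satisfies $\theta$, extend $\sigma_I$ by making $g$ true everywhere and $h$ true everywhere except at $0$. By \eqref{eq:root}, $\alpha=[j,\infty)$ with $j\ge2$, while $\gamma=[1,\infty)$ and $\beta=\mathbb N$. So $T$ is satisfiable.
\end{proof}

\begin{remark}
Theorem~\ref{thm:np} cannot be proved by guessing a short periodic model. Let $\sum_i c_i\xi^i$ be a primitive polynomial of degree $n\ge2$ over $\mathrm{GF}(2)$, and let $\rho=\bigoplus_{c_i=1}\X^ix$. The formulae $\F\G(1\oplus\rho)$ and $\G\F x$ hold everywhere or nowhere, so they are initial. By Lemma~\ref{lem:seg}, the formula
\[
(\F\G(1\oplus\rho)\sqcap\F y)\sqcap(\G\F x\sqcap\F z)
\]
of size $O(n^2)$ is satisfiable and implies both of them. In each of its models, $x$ eventually follows a nonzero solution of the recurrence $\rho=0$, which has least period $2^n-1$.
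\end{remark}

We turn to the binary operators. Fix $\Op\in\{\U,\Si\}$. The \emph{neighbour} of position $i$ is $i+1$ if $\Op=\U$, and $i-1$ if $\Op=\Si$; in the second case $0$ has no neighbour. Let $c,d$ be two special variables. A structure is \emph{clocked} if $c$ holds exactly at the odd positions and $d$ exactly at the even ones. We construct a formula that implies $\alpha\wedge\beta$ in every structure, and equals it in clocked structures. Because of the first property, we never have to enforce that a structure is clocked. For $q\in\{c,d\}$ define
\begin{align*}
\alpha\triangleright\beta&=(\alpha\Op\beta)\oplus\beta,\\
\conj_q(\alpha,\beta)&=(\alpha\triangleright q)\triangleright\bigl((\alpha\triangleright q)\oplus(\beta\triangleright q)\oplus q\bigr),\\
\conj(\alpha,\beta)&=\conj_c(\alpha,\beta)\oplus\conj_d(\alpha,\beta).
\end{align*}

\begin{lemma}\label{lem:and}\leavevmode
\begin{enumerate}[(1)]
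\item $\conj(\alpha,\beta)$ implies $\alpha\wedge\beta$, and is false at a position without a neighbour.
\item In a clocked structure, $\conj(\alpha,\beta)$ and $\alpha\wedge\beta$ agree at every position that has a neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta$ implies $\alpha\Op\beta$, the formula $\alpha\triangleright\beta$ holds at $i$ if and only if $\alpha\wedge\neg\beta$ holds at $i$, the neighbour of $i$ exists, and $\alpha\Op\beta$ holds there. This has two consequences:
\begin{enumerate}[(a)]
\item $\alpha\triangleright\beta$ implies $\alpha\wedge\neg\beta$;
\item if $\beta$ holds at $i$ or at its neighbour, then $\alpha\triangleright\beta$ and $\alpha\wedge\neg\beta$ agree at $i$.
\end{enumerate}
Write $\alpha'=\alpha\triangleright q$, $\beta'=\beta\triangleright q$, and $\gamma=\alpha'\oplus\beta'\oplus q$, so that $\conj_q(\alpha,\beta)=\alpha'\triangleright\gamma$.

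(1) Suppose that $\alpha'\triangleright\gamma$ holds at $i$. Then $i$ has a neighbour. By (a), $\alpha'$ is true and $\gamma$ is false at $i$, and therefore $\alpha$ is true and $q$ is false. It follows that $\beta'$ is true, and hence $\beta$. If $\conj(\alpha,\beta)$ holds, then one of its two summands holds, and (1) follows.

(2) By (a), $\alpha'$ and $\beta'$ are false wherever $q$ holds, so $\gamma$ is true there. In a clocked structure, $q$ holds at $i$ or at its neighbour, and hence so does $\gamma$. By (b), at position $i$ we have $\alpha'=\alpha\wedge\neg q$, $\beta'=\beta\wedge\neg q$, and
\[
\alpha'\triangleright\gamma=\alpha'\wedge\neg\gamma=\alpha\wedge\beta\wedge\neg q.
\]
Exactly one of $c,d$ is false at $i$, so the sum over $q$ is $\alpha\wedge\beta$.
\end{proof}

Call a formula \emph{positive} if it is built from literals by $\wedge$, $\vee$, and $\Op$, and does not contain $c$ or $d$. We translate it into a $\{\oplus\}$-formula over $\{\Op\}$:
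\begin{gather*}
x^*=x,\qquad(\neg x)^*=\conj(c\oplus d,\ c\oplus d\oplus x),\qquad(\alpha\Op\beta)^*=\alpha^*\Op\beta^*,\\
(\alpha\wedge\beta)^*=\conj(\alpha^*,\beta^*),\qquad(\alpha\vee\beta)^*=\alpha^*\oplus\beta^*\oplus\conj(\alpha^*,\beta^*).
\end{gather*}

\begin{lemma}\label{lem:star}
A positive formula $\varphi$ is satisfiable if and only if $\varphi^*$ is.
\end{lemma}

\begin{proof}
By induction, $\varphi^*$ implies $\varphi$. For negative literals and conjunctions this follows from Lemma~\ref{lem:and}(1). For disjunctions, note that all three summands are false if $\alpha^*$ and $\beta^*$ are. The operator $\Op$ is monotone in both arguments.

Conversely, let $\sigma$ be a model of $\varphi$. If $\Op=\U$, assign $c$ and $d$ so that $\sigma$ is clocked. Then $\varphi^*$ and $\varphi$ agree everywhere by Lemma~\ref{lem:and}(2). If $\Op=\Si$, first put a position in front of $\sigma$ at which all variables of $\varphi$ are false, and then assign $c$ and $d$. By induction and Lemma~\ref{lem:and}, the translation $\psi^*$ of each subformula $\psi$ is false at position $0$ of the new structure, and holds at $i+1$ if and only if $\psi$ holds at $i$ in $\sigma$. In the case of $\alpha^*\Si\beta^*$, the new position cannot be a witness because $\beta^*$ is false there.
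\end{proof}

The translation is polynomial on formulae of logarithmic depth. It remains to show that these are hard.

\begin{theorem}\label{thm:US}
$\SAT(\{\U\},\{\oplus\})$ and $\SAT(\{\Si\},\{\oplus\})$ are PSPACE-hard.
\end{theorem}

\begin{proof}
A CNF formula $\theta(\bar x,\bar y,\bar z)$ with $|\bar x|=|\bar y|=n\ge1$ defines a graph on $\{0,1\}^n$, in which $u\to v$ if $\theta(u,v,\bar z)$ is satisfiable. Given $\theta$ and vertices $s,f$ with $f\to f$, it is PSPACE-hard to decide whether $f$ is reachable from $s$. This is the standard encoding of the configuration graph of a polynomial-space machine that idles in a unique accepting configuration.

With a new variable $e$, define the positive formulae
\begin{align*}
\mathit{keep}(p,\lambda)&=\bigl(p\Op(p\wedge\lambda)\bigr)\vee\bigl(\neg p\Op(\neg p\wedge\lambda)\bigr),\\
\mathit{move}&=\Bigl(e\wedge\theta(\bar x,\bar y,\bar z)\wedge\bigwedge_i\mathit{keep}(y_i,\neg e)\Bigr)
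\vee\Bigl(\neg e\wedge\theta(\bar y,\bar x,\bar z)\wedge\bigwedge_i\mathit{keep}(x_i,e)\Bigr),\\
\mathit{goal}&=e\wedge\theta(\bar x,\bar y,\bar z)\wedge(\bar y=f),\\
\varphi&=e\wedge(\bar x=s)\wedge(\mathit{move}\Op\mathit{goal}).
\end{align*}
Here $\bar x=s$ and $\bar y=f$ are conjunctions of literals. With balanced bracketing, $\varphi$ has logarithmic depth, so $\varphi^*$ is computable in logarithmic space. By Lemma~\ref{lem:star}, it suffices to show that $\varphi$ is satisfiable if and only if $f$ is reachable from $s$. Let $\Op=\U$ first.

Suppose that $s=w_0\to\dots\to w_{k+1}=f$. Since $f\to f$, we may assume that $k$ is even. At an even position $i\le k$, make $e$ true and put $(\bar x,\bar y)=(w_i,w_{i+1})$. At an odd position $i\le k$, make $e$ false and put $(\bar y,\bar x)=(w_i,w_{i+1})$. In both cases let $\bar z$ witness the edge. Then $\mathit{move}$ holds at all $i<k$ and $\mathit{goal}$ holds at $k$. So $\varphi$ holds at $0$, whatever follows position $k$.

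Conversely, let $\varphi$ hold at $i_0$, with $\mathit{goal}$ true at $k\ge i_0$ and $\mathit{move}$ true on $[i_0,k)$. Divide $[i_0,k]$ into maximal intervals on which $e$ is constant, and let them begin at $i_0<\dots<i_r$. As $e$ holds at $i_0$ and at $k$, the number $r$ is even. Let $w_j$ be the value at $i_j$ of $\bar x$ if $j$ is even, and of $\bar y$ if $j$ is odd. Then $w_0=s$.

The formula $\mathit{keep}(p,\lambda)$ guarantees that $p$ keeps its value up to and including the next position that satisfies $\lambda$. So for $j<r$, the truth of $\mathit{move}$ at $i_j$ gives $w_j\to w_{j+1}$. If $i_r=k$, then $\mathit{goal}$ gives $w_r\to f$. If $i_r<k$, then $\mathit{move}$ at $i_r$ gives an edge from $w_r$ to the value of $\bar y$ at $i_r$. It also keeps $\bar y$ constant on $[i_r,k]$, so this value is $f$. In both cases $f$ is reachable.

For $\Op=\Si$, reverse the order of the positions in both arguments. In the first one, the $k+1$ assignments are placed at positions $k,\dots,0$, and $\varphi$ holds at $k$.
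\end{proof}

\subsection{Polynomial time results}\label{sec:easy}

Membership in P for the following cases is due to \cite{BSS09}. For the finer bounds we assume that formulae are written in prefix notation with parentheses and commas. We use the following result \cite{Bus87,Sch10}: if $B'$ is a finite set with $\{0,1\}\subseteq B'$ and $[B']=\cl M$, then evaluating variable-free $B'$-formulae is $\NC$-complete.

\begin{theorem}\label{thm:easy}\leavevmode
\begin{enumerate}[(1)]
\item If $B$ is contained in $\cl V$, $\cl E$, or $\cl N$, or if $B\subseteq\cl L$ and $M\subseteq\{\X\}$, then $\SAT(M,B)\in\TC$.
\item If $B\subseteq\cl M$ is contained in none of $\cl R_1,\cl V,\cl E$, then $\SAT(M,B)$ is $\NC$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma^1$ and $\sigma^0$ be the structures in which all variables are always true and always false, respectively. In both, each subformula has the same value at all positions, and each temporal operator returns the value of its last argument. If $B\subseteq\cl M$, then all operators are monotone, so $\varphi$ is satisfiable if and only if it holds in $\sigma^1$.

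(1) Call an occurrence of a variable or operator \emph{live} if it lies neither inside the first argument of a $\U$ or $\Si$, nor inside an argument on which a Boolean function does not depend. By counting parentheses, a $\TC$ circuit can check the syntax, find the live occurrences, and count the operators $\X$ above each of them.

For $B\subseteq\cl V$, the formula $\varphi$ holds in $\sigma^1$ if and only if some live occurrence is a variable or a constant function with value $1$. For $B\subseteq\cl E$, it holds in $\sigma^1$ if and only if no live occurrence is a constant function with value $0$.

For $B\subseteq\cl L$, let $\kappa$ be the parity of the number of live occurrences of functions $f$ with $f(0,\dots,0)=1$. If $M\subseteq\{\X\}$, then $\varphi$ is equivalent to the sum of $\kappa$ and one term $\X^kx$ for each live occurrence of a variable $x$ below exactly $k$ operators $\X$. Distinct terms can take their values independently. So $\varphi$ is satisfiable if and only if $\kappa=1$ or some term occurs an odd number of times.

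If $B\subseteq\cl N$ and $M$ is arbitrary, the live occurrences form one branch. If it ends in a variable, then $\varphi$ has different values in $\sigma^0$ and $\sigma^1$, and is satisfiable. Otherwise $\varphi$ is equivalent to $\kappa$, because a temporal operator whose last argument is constant yields that constant. All these criteria can be tested in $\TC$.

(2) We have $[B\cup\{0,1\}]=\cl M$. To evaluate $\varphi$ in $\sigma^1$, replace its variables by $1$ and its temporal operators by projections to the last argument. This gives membership in $\NC$. For hardness, note that $B$ contains a monotone function $f$ with $f(1,\dots,1)=0$, which must be constantly $0$. In a variable-free $(B\cup\{0,1\})$-formula, replace $1$ by $x$ and $0$ by $f(x,\dots,x)$. The result is satisfiable if and only if the original formula is true.
\end{proof}

\subsection{Model checking and branching time}

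A \emph{Kripke structure} is a finite directed graph in which every state has a successor and carries an assignment. The problem $\MC(M,B)$ of \cite{BMS11} asks, given a Kripke structure, a state $w$, and a $B$-formula $\varphi$ over $M$, whether $\varphi$ holds at position $0$ of some infinite path from $w$. For linear $B$, it is shown there that the problem is in NL for $M\subseteq\{\X\}$ and for $M=\{\Si\}$, and NP-hard for $M=\{\Si,\X\}$. For the sets $M\subseteq\{\F,\G,\X\}$ containing $\F$ or $\G$ it was left unclassified, and for the remaining sets only NP-hardness was shown.

\begin{theorem}\label{thm:mc}
Let $B\subseteq\cl L$ and $B\not\subseteq\cl N$. Then $\MC(M,B)$ is
\begin{enumerate}[(1)]
\item in NL if $M\subseteq\{\X\}$ or $M=\{\Si\}$;
\item NP-complete if $\emptyset\ne M\subseteq\{\F,\G\}$ or $M=\{\Si,\X\}$;
\item PSPACE-complete otherwise.
\end{enumerate}
\end{theorem}

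\begin{proof}
Item (1) was just quoted. Constants can be simulated by variables that have the same value in all states. By Lemma~\ref{lem:once} we may therefore use $\oplus$ and $1$ in the lower bounds. Then $\F$ and $\G$ express each other, and $\U$ expresses both.

\emph{Upper bounds.} With a new variable for each state and with $\wedge,\vee,\neg,\G,\X$, we can say that the structure follows a path from $w$. For a new variable $b$, the formula $b\wedge\neg(1\Si\X b)$ can be made true at position $0$ and at no other. The conjunction of these two formulae with $\varphi$ reduces $\MC(M,B)$ to a satisfiability problem, which is in PSPACE by Theorem~\ref{thm:known}(1).

For $M=\{\Si,\X\}$, only the first $|\varphi|+1$ states of the path matter, and we guess them. For $M\subseteq\{\F,\G\}$, apply the marking argument of Theorem~\ref{thm:np} to pairs of a state and a type. Without $\X$, a type $v$ is determined by the state and $A(v)$. So at most $(n+1)m$ pairs occur along a path, where $m$ is the number of states. The walks between marks can be shortened to this length, and the entire lasso can be guessed and checked.

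\emph{NP-hardness for $\F$.} The structures $\sigma_I$ in the proof of Theorem~\ref{thm:FG} are the paths of a single Kripke structure. It consists of a chain of $N+1$ states, followed by one layer of two states for each $x_i$, and a final loop. The formula $\Phi$ holds at position $0$ of one of these paths if and only if $\theta$ is satisfiable.

\emph{PSPACE-hardness.} In case (3), $\G$ is expressible and $M$ contains one of $\X,\U,\Si$. We reduce from corridor tiling. Given square tiles with coloured sides and a first row of $n$ tiles, the question is whether this row extends upwards to an infinite tiling of width $n$ in which touching sides match and the walls have a prescribed colour. This is PSPACE-hard: the rows can be made to encode the configurations of a space-bounded machine \cite{vEB97}, and we let the machine run forever exactly if it accepts.

Encode colours by $\ell$ bits, and put $m=n\ell$. We build a Kripke structure with variables $u,v$. Both are false in the start state. It is followed by a chain of $m$ states along which $u$ spells the top colours of the first row and $v$ is false. For every column and every tile that respects the walls in that column, there is a chain of $\ell$ states along which $u$ spells the top colour and $v$ the bottom colour. Chains of adjacent columns are linked if their tiles match horizontally, and the end of a row is linked to all chains of the first column. Finally, every state has an edge to an absorbing state in which $u$ is true and $v$ is false. A tiling exists if and only if some path satisfies
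\begin{equation}\label{eq:delay}
u(i)=v(i+m)\qquad\text{for all }i\ge0.
\end{equation}
Note that $u(0)=0$ and $v(0)=\dots=v(m)=0$ on every path.

With $\X$, condition \eqref{eq:delay} is expressed by $\G(1\oplus u\oplus\X^mv)$. For $\U$ and $\Si$, take the product of the Kripke structure with a counter modulo $2m$. Label it so that all paths are clocked and a variable $r_j$ holds exactly at the positions congruent to $j$ modulo $2m$. With indices modulo $2m$, define
\[
\Delta_{\Op}(p)=\bigoplus_{j=0}^{2m-1}\conj\Bigl(r_j,\ (1\oplus r_{j+m})\Op\conj(r_{j+m},p)\Bigr).
\]
By Lemma~\ref{lem:and}, $\Delta_{\U}(v)$ has the value $v(i+m)$ at position $i$. Likewise, $\Delta_{\Si}(u)$ has the value $u(i-m)$ for $i>m$, and is false for $i\le m$. Hence each of $\G(1\oplus u\oplus\Delta_{\U}(v))$ and $\G(1\oplus v\oplus\Delta_{\Si}(u))$ expresses \eqref{eq:delay}.
\end{proof}

For the last result we use the standard branching-time logics CTL and CTL$^*$, with path quantifiers $\Ex$ and $\Al$, over structures in which every state has a successor. With unrestricted connectives, their satisfiability problems are EXPTIME-hard \cite{FL79} and 2EXPTIME-hard \cite{VS85}, respectively.

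\begin{theorem}\label{thm:ctl}
Let $\cl L_0\subseteq[B]\subseteq\cl L$. Satisfiability of formulae whose Boolean connectives are from $B$ is EXPTIME-hard for CTL and 2EXPTIME-hard for CTL$^*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:once} we may take $B=\{\oplus\}$. Let $\varphi$ be a state formula written with $\neg,\vee,\X,\U,\Ex,\Al$, and let $t,c,d$ be new variables. Write $\alpha\diamond\beta$ for $\Ex(\alpha\U\beta)$ if $\alpha,\beta$ are state formulae, and for $\alpha\U\beta$ otherwise. Define a translation that leaves variables and path quantifiers unchanged, by
\begin{align*}
(\neg\alpha)^\circ&=t\oplus\alpha^\circ, & (\alpha\vee\beta)^\circ&=\alpha^\circ\diamond(\beta^\circ\diamond c),\\
(\X\alpha)^\circ&=\X\X\alpha^\circ, & (\alpha\U\beta)^\circ&=(\alpha^\circ\diamond c)\U\bigl((\beta^\circ\diamond c)\oplus c\bigr).
\end{align*}
In CTL, repeat the path quantifier in front of the second $\X$. Nothing is copied, so $\varphi^\circ$ has linear size.

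Call a rooted structure \emph{good} if $t$ holds in all reachable states, $c$ is false at the root, and $c$ changes its value along every reachable edge. This is equivalent to the truth at the root of the four formulae
\[
\Al\G t,\qquad t\oplus c,\qquad\Al\G(c\oplus\Al\X c),\qquad\Al\G(c\oplus\Ex\X c).
\]
The \emph{contraction} of a good structure consists of its reachable states without $c$, with an edge for each path of length two. Deleting every second state maps the paths from such a state onto the paths from it in the contraction.

In a good structure, $\alpha\diamond c$ is true where $c$ holds, and equals $\alpha$ elsewhere. Therefore $(\beta\diamond c)\oplus c$ equals $\beta\wedge\neg c$, and $\alpha\diamond(\beta\diamond c)$ equals $\alpha\vee\beta$ where $c$ is false. By induction, $\alpha^\circ$ holds at a reachable state without $c$, or on a path from it, if and only if $\alpha$ holds at that state, or on the corresponding path, in the contraction.

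Join $\varphi^\circ$ and the four formulae above by four applications of $\conj$, using $\Ex(\cdot\U\cdot)$ for $\Op$. The proof of Lemma~\ref{lem:and} applies with ``some successor'' in place of ``the neighbour''. So a model of the result is good, and its contraction satisfies $\varphi$. Conversely, take a model of $\varphi$. Give each state $s$ a new state $s'$ as its only successor, and let $s'$ have the former successors of $s$. Make $c$ true exactly at the new states, $d$ exactly at the old ones, and $t$ everywhere. This structure is good, its contraction is the reachable part of the given model, and $\conj$ is conjunction in it. Hence it satisfies the result.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} classifies generalized satisfiability for LTL with no case left open. As soon as a temporal operator other than $\X$ is present, the problem is in $\NC$ if the Boolean operators lie within one of $\cl R_1,\cl D,\cl M,\cl N$, and NP-hard otherwise. Among the hard fragments, exclusive or and $x\wedge\neg y$ lead to different classes exactly for $\{\F,\X\}$, $\{\G,\X\}$, and $\{\F,\G,\X\}$. For these three sets, satisfiability with exclusive or is NP-complete, whereas model checking is PSPACE-complete.

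The reduction for $\F$ uses that any two initial segments of time are comparable. It therefore does not decide the conjecture of \cite{HSS10} for the modal logics T and S4. Our lower bounds for LTL satisfiability also nest temporal operators to logarithmic depth. We do not know whether the fragments with exclusive or remain hard when this depth is bounded by a constant.

\end{document}
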